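\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}_{\mathcal{B}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Loops for indefinite concave-convex problems by truncation]{Loops of positive solutions for indefinite concave-convex problems: a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kaufmann, Ramos Quoirin and Umezu on loop type subcontinua for indefinite concave-convex problems with Dirichlet or Neumann boundary conditions. Truncating the equation at a subsolution which depends on the parameter removes every trivial solution except the origin. The loop then follows from one computation of the Leray--Schauder degree, with no regularization and no bifurcation theory. The same subsolution gives the bound on the parameter and the positivity of the solutions. The {\it a priori} bounds are proved as well, and several of the original hypotheses turn out to be unnecessary.
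\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega$ be a smooth bounded domain of $\R^N$, $N\geq1$. This note concerns the problem
\[
\begin{cases}
-\Delta u=h(\lambda,x,u):=\lambda a(x)f(u)+b(x)g(u) & \mbox{in }\Omega,\\
\cB u=0 & \mbox{on }\partial\Omega,
\end{cases}
\leqno{(P_{\cB})}
\]
in which:
\begin{itemize}
\item $\lambda\in\R$ and $a,b\in C(\Ob)$;
\item $\cB u$ is either $u$ or the outward normal derivative $\frac{\partial u}{\partial\mathbf n}$;
\item $f,g\in C([0,\infty))$ vanish at $0$, and $f>0$ in $(0,\infty)$.
\end{itemize}
With the model $f(s)=s^q$, $g(s)=s^p$, $0<q<1<p$, in mind, we require that
\begin{gather}
\liminf_{s\to0^+}\frac{f(s)}{s^q}>0\ \mbox{ for some }q\in(0,1),\qquad \lim_{s\to\infty}\frac{f(s)}{s}=0,\label{f}\\
\lim_{s\to0^+}\frac{g(s)}{s}=0,\qquad \lim_{s\to\infty}\frac{g(s)}{s^p}\in(0,\infty)\ \mbox{ for some }p>1,\label{g}
\end{gather}
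where $p<\frac{N+2}{N-2}$ if $N>2$.

Fix $r>N$. Solutions belong to $W^{2,r}(\Omega)$ and satisfy the equation a.e. We put $V:=\{u\in C^1(\Ob):u=0\mbox{ on }\partial\Omega\}$ in the Dirichlet case and $V:=C^1(\Ob)$ in the Neumann case, and $\|\cdot\|$ is the norm of $C(\Ob)$. A solution is \emph{positive}, written $u\gg0$, if it is an interior point of the cone of nonnegative functions of $V$. Thus $u>0$ in $\Omega$ and $\frac{\partial u}{\partial \mathbf n}<0$ on $\partial\Omega$ (Dirichlet), or $u>0$ on $\Ob$ (Neumann). Let $\fS\subset\R\times V$ be the set of nontrivial nonnegative solutions $(\lambda,u)$, and let $o:=(0,0)$.

We look for a closed connected set $\cC$ of nonnegative solutions which leaves the trivial line and comes back to it, with
\begin{equation}\label{single}
\cC\cap(\R\times\{0\})=\{o\}.
\end{equation}
We also ask whether its nontrivial elements are positive. This is not automatic, since the strong maximum principle fails where $\lambda a<0$.

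Concave-convex problems with positive weights go back to Ambrosetti, Brezis and Cerami \cite{ABC}. For nonlinearities which are differentiable at zero, loops were found by L\'opez-G\'omez and Molina-Meyer \cite{LGMM} and by Brown \cite{Br}. Ramos Quoirin and Umezu \cite{RQU1,RQU2} obtained them for the Neumann problem in the model case. The theorems proved below are due to Kaufmann, Ramos Quoirin and Umezu \cite[Theorems 1.1 and 1.2]{KRQU}. Their proof regularizes $f$, applies local and unilateral global bifurcation theory at the two principal eigenvalues of the regularized problem, and passes to the limit. It must then show that the limit neither collapses nor meets the trivial line away from $o$. In the Neumann case it also determines the direction of bifurcation and distinguishes cases according to $\int_\Omega a$. We know of no other proof, and none of these steps is needed here.

Concerning the weights, we suppose that for some balls $B,B'\Subset\Omega$ and constants $a_0,b_0>0$,
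\begin{equation}\label{ab}
a\geq a_0\ \mbox{ in }B,\qquad -a\geq a_0\ \mbox{ in }B',\qquad b\geq b_0\ \mbox{ in }B\cup B'.
\end{equation}
Writing $\Omega_+:=\{x\in\Omega:b(x)>0\}$ and $d(x):=\operatorname{dist}(x,\partial\Omega_+)$, we also use the following form of a condition of Amann and L\'opez-G\'omez \cite{ALG}.
\begin{itemize}
\item[$(\mathcal H_b)$] $\Omega_+$ is a smooth open set, and each component $\Gamma$ of $\partial\Omega_+$ either lies in $\Omega$ or is a component of $\partial\Omega$. In $\Omega_+$, near $\Gamma$, we have $b=\beta d^\gamma$, where $\gamma=\gamma_\Gamma\geq0$ and $\beta$ is continuous and positive up to $\Gamma$. In the Neumann case, $p<\frac{N+\gamma}{N-2}$ whenever $N>2$, $\Gamma\subset\partial\Omega$ and $\gamma>0$.
\end{itemize}
Any $b$ which is positive on $\Ob$ satisfies $(\mathcal H_b)$ with $\gamma=0$. Finally, as in \cite{KRQU0,KRQU}, $\cA^a$ denotes the set of $q\in(0,1)$ for which every nontrivial nonnegative solution of
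\begin{equation}\label{sub}
-\Delta z=a(x)z^q\ \mbox{ in }\Omega,\qquad \cB z=0\ \mbox{ on }\partial\Omega
\end{equation}
is positive.

We begin with the Dirichlet condition.

\begin{theorem}\label{thD}
Let $\cB u=u$, and assume \eqref{f}, \eqref{g}, \eqref{ab} and $(\mathcal H_b)$.
\begin{enumerate}
\item[(i)] There is a compact connected set $\cC_0\subset\R\times V$ of nonnegative solutions of $(P_\cB)$ which satisfies \eqref{single} and for which $\cC_0\setminus\{o\}$ is connected. Furthermore:
\begin{enumerate}
\item[(1)] $\cC_0$ contains a point $(0,u_0)$ with $u_0\gg0$;
\item[(2)] for some $\delta>0$, every $(0,u)\in\fS$ satisfies $\|u\|>\delta$;
\item[(3)] there are closed connected sets $\cC_0^\pm$ with $\{o\}\subsetneq\cC_0^\pm\subset\cC_0$ and $\pm\lambda>0$ on $\cC_0^\pm\setminus\{o\}$.
\end{enumerate}
\item[(ii)] If also $f(s)=s^q$, $b\geq0$, $g\geq0$ and $q\in\cA^a\cap\cA^{-a}$, then $u\gg0$ for all $(\lambda,u)\in\cC_0\setminus\{o\}$, and the component of $\fS$ containing $\cC_0\setminus\{o\}$ is bounded.
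\end{enumerate}
\end{theorem}

For the Neumann condition, the existence of the loop uses the additional hypothesis
\begin{equation}\label{neu}
\int_\Omega b<0,\qquad g_0:=\lim_{s\to0^+}\frac{g(s)}{s^\sigma}\in(0,\infty)\ \mbox{ for some }\sigma>1.
\end{equation}

\begin{theorem}\label{thN}
Let $\cB u=\frac{\partial u}{\partial\mathbf n}$, and assume \eqref{f}, \eqref{g}, \eqref{ab} and $(\mathcal H_b)$.
\begin{enumerate}
\item[(i)] Under \eqref{neu}, all the conclusions of Theorem \ref{thD}(i) hold.
\item[(ii)] Let $f(s)=s^q$, $g(s)=s^p$, $b\equiv1$ and $q\in\cA^a$. Let $\cC_*\subset[0,\infty)\times C(\Ob)$ be any connected set of nonnegative solutions satisfying \eqref{single}. Then $u\gg0$ for all $(\lambda,u)\in\cC_*\setminus\{o\}$, and the union of the components of $\fS$ which meet $\cC_*\setminus\{o\}$ is bounded.
\end{enumerate}
\end{theorem}

Assertion (ii) applies in particular to the loop of \cite[Theorem 1]{RQU2}, which is the set considered in \cite[Theorem 1.2(ii)]{KRQU}. Remark \ref{compare} checks that the two theorems contain those of \cite{KRQU}.

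\begin{rem}
The proof rests on a subsolution $w_\lambda\geq0$ which is continuous in $\lambda$ and is identically zero only for $\lambda=0$. Once $u$ is replaced by $\max\{u,w_\lambda\}$ in the nonlinearity, the only trivial solution left is $o$, and it has index one at $\lambda=0$. The truncated problem has a bounded solution set, so the branches issuing from the two sides of $o$ must meet.

The tools are classical. Truncation at a subsolution belongs to the method of sub and supersolutions, and the degree count is a variant of the continuation arguments of Leray and Schauder \cite{LS} and Rabinowitz \cite{Ra}. Degree theory was applied directly to nonlinearities with infinite slope in \cite{ACP}, and to radial concave-convex problems in \cite{BM}. The comparison with \eqref{sub} and the connectedness argument in Subsection \ref{ss:pos} are taken from \cite{KRQU0,KRQU}. Section \ref{s:bounds} proves the bound on $\|u\|$, for which \cite{KRQU} appeals to the arguments of \cite{GS1,ALG}. The only nonlinear elliptic result that we quote is the Liouville theorem of Gidas and Spruck in $\R^N$.
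\end{rem}

\section{Preliminaries}

\begin{rem}\label{compare}
The hypotheses of \cite{KRQU} imply ours.
\begin{enumerate}
\item[(i)] There $s^{1-q}f'(s)$ has a positive limit at $0$, which gives the first part of \eqref{f} by l'H\^opital's rule. The second part is either assumed or follows from $(f(s)/s^q)'\leq0$. Conditions \eqref{g}, \eqref{ab} and \eqref{neu} are among the assumptions, the first limit in \eqref{g} being implied by \eqref{neu} in the Neumann case. Where $g\geq0$ is needed but not assumed, it follows from $(g(s)/s)'>0$ and \eqref{g}.
\item[(ii)] In \cite{KRQU}, either $b>0$ on $\Ob$, or $\Omega_+$ is a smooth domain which is compactly contained in $\Omega$ or contains a collar of $\partial\Omega$. In the latter cases $b=\beta d^\gamma$ near $\partial\Omega_+$, with $\gamma>0$, and $p<\frac{N+1+\gamma}{N-1}$ if $N>2$. Since $\frac{N+1+\gamma}{N-1}<\frac{N+\gamma}{N-2}$, condition $(\mathcal H_b)$ holds. We understand the continuity of $\beta$ up to $\partial\Omega_+$, as in \cite{ALG}, from which the condition is taken. (If $\beta$ could be unbounded, $\gamma$ could be increased at will and the restriction on $p$ would be empty.)
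\end{enumerate}
We do not use the differentiability, concavity or convexity of $f$ and $g$, nor the assumption that $\{a>0\}$ and $\{a<0\}$ have finitely many components.
\end{rem}

Let $E:=H^1_0(\Omega)$ in the Dirichlet case and $E:=H^1(\Omega)$ in the Neumann case. Let $\cK:=(-\Delta+1)^{-1}$ under the boundary condition $\cB$. It is a compact operator from $C(\Ob)$ to $V$, and nonnegative solutions satisfy $u=\cK(u+h(\lambda,\cdot,u))$. Hence $\R\times C(\Ob)$ and $\R\times V$ induce the same topology, and the same bounded sets, on the set of nonnegative solutions.

Let $\mu$ be the first Dirichlet eigenvalue of a ball contained in $\Omega$. Let $\phi$ be the corresponding positive eigenfunction with maximum $1$, extended by zero. Its outward normal derivative on the sphere is negative, so
\begin{equation}\label{green}
\int_\Omega\nabla\phi\cdot\nabla\psi\leq\mu\int_\Omega\phi\psi\qquad\mbox{for }0\leq\psi\in H^1(\Omega).
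\end{equation}

Given a continuous function $k(x,s)$, we call $w\in E\cap C(\Ob)$ a \emph{subsolution for $k$} if $\int_\Omega\nabla w\cdot\nabla\psi\leq\int_\Omega k(x,w)\psi$ for all $0\leq\psi\in E$. Supersolutions satisfy the opposite inequality.

\begin{lem}\label{comp}
Let $z=\cK\xi$ with $\xi\in C(\Ob)$. If $w$ is a subsolution for $k$ and $\xi=w+k(x,w)$ on $\{z<w\}$, then $z\geq w$. If $w$ is a supersolution for $k$ and $\xi=w+k(x,w)$ on $\{z>w\}$, then $z\leq w$.
\end{lem}

\begin{proof}
In the first case take $\psi=(w-z)^+$. Subtracting the equation for $z$ from the inequality for $w$ gives $\int_\Omega(|\nabla\psi|^2+\psi^2)\leq0$. In the second case take $\psi=(z-w)^+$.
\end{proof}

\section{The truncation scheme and the index at the origin}\label{s:trunc}

Shrinking one of the balls in \eqref{ab}, we may suppose that they have the same first eigenvalue $\mu$. Put $B_\lambda:=B$ for $\lambda>0$ and $B_\lambda:=B'$ for $\lambda<0$, so that $\lambda a\geq|\lambda|a_0$ in $B_\lambda$. By \eqref{f} and \eqref{g}, there are $s_0,c_0,L>0$ such that, for $x\in B\cup B'$,
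\begin{gather*}
b(x)g(s)\geq\mu s\quad\mbox{if }s\geq s_0,\\
b(x)g(s)\geq(\mu-L)s\ \mbox{ and }\ f(s)\geq c_0s^q\quad\mbox{if }0\leq s\leq s_0.
\end{gather*}
Set $\varepsilon(\lambda):=(a_0c_0|\lambda|/2L)^{1/(1-q)}$. Then, for $\lambda\neq0$ and $x\in B_\lambda$,
\begin{equation}\label{key}
h(\lambda,x,s)>\mu s\qquad\mbox{whenever }\ 0<s\leq\varepsilon(\lambda)\ \mbox{ or }\ s\geq s_0.
\end{equation}
Let $\phi_\lambda$ be the eigenfunction of $B_\lambda$, and define
\[
w_\lambda:=\varepsilon(\lambda)\phi_\lambda\quad(\lambda\neq0),\qquad w_0:=0.
\]
The map $\lambda\mapsto w_\lambda\in C(\Ob)$ is continuous. By \eqref{green} and \eqref{key}, $w_\lambda$ is a subsolution for $h(\lambda,\cdot,\cdot)$. We introduce the completely continuous map $T:\R\times C(\Ob)\to C(\Ob)$ given by
\[
T(\lambda,u):=\cK\bigl(\tilde u+h(\lambda,\cdot,\tilde u)\bigr),\qquad\tilde u:=\max\{u,w_\lambda\},
\]
and the set $S:=\{(\lambda,u):u=T(\lambda,u)\}$. Lemma \ref{comp} shows that $u\geq w_\lambda$, that is $\tilde u=u$, for $(\lambda,u)\in S$. Therefore
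\begin{equation}\label{S}
S=\{(\lambda,u):u\mbox{ solves }(P_\cB)\mbox{ and }u\geq w_\lambda\}.
\end{equation}
In particular, $S$ meets the trivial line exactly at $o$.

\begin{lem}\label{index}
In the Neumann case, assume \eqref{neu}. Then there is $\delta>0$ such that $0$ is the only fixed point of $T(0,\cdot)$ with $\|u\|\leq\delta$, and
\[
\deg\bigl(I-T(0,\cdot),\{\|u\|<\delta\},0\bigr)=1.
\]
\end{lem}

\begin{proof}
By homotopy invariance, it suffices to exclude sequences $u_n=t_nT(0,u_n)$ with $t_n\in[0,1]$ and $0<\|u_n\|\to0$. For such a sequence, Lemma \ref{comp} with $w=0$ and $k=0$ gives $u_n\geq0$, so
\begin{equation}\label{hom}
-\Delta u_n+(1-t_n)u_n=t_nb\,g(u_n),\qquad \cB u_n=0.
\end{equation}
By \eqref{g}, the functions $v_n:=u_n/\|u_n\|$ satisfy $v_n=t_n\cK(v_n+o(1))$. Along a subsequence, $t_n\to t$ and $v_n\to v$ in $V$, where $v\geq0$, $\|v\|=1$, $\cB v=0$ and $-\Delta v+(1-t)v=0$. Testing with $v$ yields $v\equiv1$ and $t=1$. This is impossible in the Dirichlet case. In the Neumann case, integration of \eqref{hom} gives $\int_\Omega b\,g(u_n)\geq0$, whereas
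\[
\|u_n\|^{-\sigma}\int_\Omega b\,g(u_n)\longrightarrow g_0\int_\Omega b<0.\qedhere
\]
\end{proof}

\section{A priori bounds}\label{s:bounds}

The bound on the parameter is already contained in \eqref{key}. Define $\Lambda>0$ by $\varepsilon(\Lambda)=s_0$.

\begin{prop}\label{par}
Let $\lambda\neq0$, and let $u$ be a nonnegative solution with $u\not\equiv0$ in $B_\lambda$. Then $\varepsilon(\lambda)<u(x)<s_0$ at some $x\in B_\lambda$. In particular, $|\lambda|<\Lambda$.
\end{prop}

\begin{proof}
Testing the equation with $\phi_\lambda$ and using \eqref{green} with $\psi=u$, we get
\[
\int_{B_\lambda}\bigl(h(\lambda,x,u)-\mu u\bigr)\phi_\lambda\leq0.
\]
The integrand vanishes where $u=0$. Hence $h(\lambda,x,u)\leq\mu u$ at some $x\in B_\lambda$ with $u(x)>0$, and \eqref{key} applies.
\end{proof}

We bound $\|u\|$ by the blow-up method of \cite{GS1}, using the following theorem \cite{GS2}. For $N\leq2$ it holds because positive superharmonic functions in $\R^N$ are constant.

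\begin{theorem}[Gidas and Spruck]\label{GS}
If $p>1$, and $p<\frac{N+2}{N-2}$ when $N>2$, then $-\Delta v=v^p$ has no positive solution in $\R^N$.
\end{theorem}

Blow-up at $\partial\Omega_+$ is treated in \cite{ALG} by adapting the Liouville theorem of \cite{BCN}. That theorem limits $p$ by $\frac{N+1+\gamma}{N-1}$, which is finite for $N=2$, while \cite{KRQU} allows every $p>1$ in the plane. To cover all cases together we use the next lemma. It is proved by moving planes, following Dancer \cite{Da} and Du and Li \cite{DL}, with the small measure idea of \cite{BN}. Unlike in \cite{DL}, only an inequality is required in the lower half-space, so the behaviour of $b^-$ plays no role. See \cite{LGS,RMV} for recent work on such bounds.

If $W$ and $k\geq0$ are locally bounded and $-\Delta W\leq k$ in the sense of distributions, then $W$ is locally the sum of a subharmonic function and a $C^1$ function. We always take this upper semicontinuous representative. Subtracting the Green potential of $k$ in a ball $B(y,\rho)$, we obtain
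\begin{equation}\label{mv}
W(y)\leq\frac1{|B(y,\rho)|}\int_{B(y,\rho)}W+C\rho^{2-N/r}\|k\|_{L^r(B(y,\rho))}.
\end{equation}
Let $H:=\{y=(y',y_N)\in\R^N:y_N>0\}$.

\begin{lem}\label{liou}
Let $p$ be as in Theorem \ref{GS} and $\gamma\geq0$. Put $c(y):=y_N^\gamma$ in $H$ and $c:=0$ elsewhere. If $0\leq v\in L^\infty(\R^N)$ satisfies, in the sense of distributions,
\begin{equation}\label{lim}
-\Delta v\leq c\,v^p\ \mbox{ in }\R^N,\qquad-\Delta v=c\,v^p\ \mbox{ in }H,
\end{equation}
then $v=0$ in $H$.
\end{lem}

\begin{proof}
In $H$, a nonnegative solution of \eqref{lim} is of class $C^2$, and is either zero or positive. Suppose that $v>0$ in $H$. For $t>0$ let
\[
\Sigma_t:=\{y_N<t\},\qquad v^t(y):=v(y',2t-y_N),\qquad m(t):=\sup_{\Sigma_t}(v-v^t)^+,
\]
and define $c^t$ like $v^t$. The reflection maps $\Sigma_t$ into $H$, and $c^t\geq c$ in $\Sigma_t$. Hence
\begin{equation}\label{refl}
-\Delta(v-v^t)\leq c\,v^p-c^t(v^t)^p\leq p\,c\,v^{p-1}(v-v^t)^+\quad\mbox{in }\Sigma_t.
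\end{equation}

We claim that $m\equiv0$. If not, let $t_*:=\inf\{t>0:m(t)>0\}$, and take $t_j\to t_*$ with $0<t_j<t_*+1$ and $m(t_j)>0$. If $t_*>0$, then $v\leq v^{t_*}$ in $\Sigma_{t_*}$ by continuity. Let $W_j:=(v-v^{t_j})^+/m(t_j)$ in $\Sigma_{t_j}$, extended by zero. Then $\sup W_j=1$. By \eqref{refl} and the pasting property of subsolutions,
\[
-\Delta W_j\leq k_j:=p\,c\,v^{p-1}\chi_{\{W_j>0\}}\quad\mbox{in }\R^N.
\]
The $k_j$ are uniformly bounded and vanish outside $\{0<y_N<t_j\}$. In particular $W_j$ is bounded and subharmonic in $\{y_N<0\}$. By the Phragm\'en--Lindel\"of principle, there are points $y_j\in\{0\leq y_N<t_j\}$ with $W_j(y_j)\to1$.

For each $j$, translate $v$, $W_j$ and $k_j$ horizontally so that $y_j'=0$. A subsequence of the translates of $v$ converges, weakly$^*$ in $L^\infty(\R^N)$ and locally uniformly in $H$, to a solution $\hat v$ of \eqref{lim}. We check that $k_j\to0$ a.e. Only the strip $0<y_N<t_*$ needs attention, and there the assertion is clear if $\hat v=0$ in $H$. If $\hat v>0$ in $H$, the first inequality in \eqref{refl} shows that the nonnegative function $\hat v^{t_*}-\hat v$ is superharmonic in $\Sigma_{t_*}$, and strictly so where $y_N<0$. It is therefore positive. Thus, at each point of the strip, $W_j$ and $k_j$ vanish for large $j$.

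By dominated convergence, $k_j\to0$ in $L^r_{\rm loc}(\R^N)$. Apply \eqref{mv} to $W_j$ in $B(y_j,2t_*+2)$. Since $W_j\leq1$, and $W_j=0$ on a fixed proportion of this ball, we get $\limsup W_j(y_j)<1$. This contradiction proves the claim.

Consequently $v$ is nondecreasing in $y_N$ in $H$, and $v_t:=v(\cdot+te_N)$ converges, as $t\to\infty$, to a bounded positive function $\bar v$ on $\R^N$. For $\psi\in C_c^\infty(\R^N)$ and large $t$,
\[
\int(y_N+t)^\gamma v_t^p\,\psi=-\int v_t\,\Delta\psi.
\]
The right-hand side is bounded, which is impossible if $\gamma>0$. If $\gamma=0$, then $-\Delta\bar v=\bar v^p$ in $\R^N$, contrary to Theorem \ref{GS}.
\end{proof}

\begin{prop}\label{norm}
The nonnegative solutions of $(P_\cB)$ with $|\lambda|\leq\Lambda$ are uniformly bounded in $C(\Ob)$.
\end{prop}

\begin{proof}
Multiplying $b$ and dividing $g$ by a constant, we may assume that $g(s)/s^p\to1$ at infinity. Suppose that $M_n:=\|u_n\|\to\infty$ for solutions $(\lambda_n,u_n)$ with $|\lambda_n|\leq\Lambda$. By \eqref{f} and \eqref{g}, which also imply that $g$ is bounded below, we have uniformly
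\begin{equation}\label{asy}
\begin{aligned}
-\Delta u_n&=b\,\bigl(u_n^p+o(M_n^p)\bigr)+o(M_n)&&\mbox{in }\Omega_+,\\
-\Delta u_n&\leq o(M_n)&&\mbox{in }\Omega\setminus\Omega_+.
\end{aligned}
\end{equation}
If $D:=\Omega\setminus\overline{\Omega_+}$ is nonempty, let $\zeta$ solve $-\Delta\zeta=1$ in $D$, with $\zeta=0$ on $\partial D\cap\Omega$ and $\cB\zeta=0$ on $\partial D\cap\partial\Omega$. The maximum principle gives $u_n\leq\max_{\overline{\Omega_+}}u_n+o(M_n)\zeta$ in $D$. So in any case there are $x_n\in\overline{\Omega_+}$ with $u_n(x_n)/M_n\to1$. Passing to subsequences without further mention, we suppose that $x_n\to x_0$.

Near $x_0$ we have $b=\beta d^\gamma$ in $\Omega_+$, where we take $\gamma=0$ and $\beta=b$ if $x_0\in\Omega_+$. Let $d_n:=d(x_n)$, and define $\rho_n>0$ by
\[
\beta(x_0)\,\rho_n^2\,(d_n+\rho_n)^\gamma M_n^{p-1}=1.
\]
Then $\rho_n\to0$. If $d_n/\rho_n\to\infty$, then \eqref{asy} and interior estimates show that $u_n(x_n+\rho_ny)/M_n$ converges locally uniformly to a nonnegative solution of $-\Delta v=v^p$ in $\R^N$ with $v(0)=1$. This contradicts Theorem \ref{GS}.

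Hence we may assume that $d_n/\rho_n\to\ell<\infty$, so that $x_0\in\partial\Omega_+$. Let $z_n\in\partial\Omega_+$ be nearest to $x_n$, and rotate the axes so that $e_N$ is the inner normal to $\Omega_+$ at $z_n$. Put
\[
v_n(y):=u_n(z_n+\rho_ny)/M_n,\qquad y_n:=(d_n/\rho_n)e_N,\qquad\kappa:=(1+\ell)^{-\gamma}.
\]
Then $0\leq v_n\leq1$, $v_n(y_n)\to1$, and the rescaled copies of $\Omega_+$ converge to $H$. In them, \eqref{asy} reads
\[
-\Delta v_n=c_n\,(v_n^p+o(1))+o(1),
\]
where the $c_n$ are uniformly bounded on bounded sets and $c_n\to\kappa y_N^\gamma$ in $H$.

\emph{Case 1: $x_0\in\Omega$, or $\cB u=u$.} In the Dirichlet case extend $u_n$ by zero. Since $\frac{\partial u_n}{\partial\mathbf n}\leq0$, the second line of \eqref{asy} then holds across $\partial\Omega$ in the sense of distributions. Now $v_n\to v$ weakly$^*$ on bounded sets and locally uniformly in $H$, and $\kappa^{1/(p-1)}v$ satisfies \eqref{lim}. By Lemma \ref{liou}, $v=0$ in $H$. As $v\leq1$ and $\ell\geq0$, the mean of $v$ over $B(\ell e_N,\rho)$ is at most $\frac12$. But $-\Delta v_n\leq C$ in $B(y_n,1)$, so \eqref{mv} gives in the limit $1\leq\frac12+C'\rho^2$ for all $\rho\in(0,1)$. This is absurd.

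\emph{Case 2: $x_0\in\partial\Omega$ and $\cB u=\frac{\partial u}{\partial\mathbf n}$.} Here $\Omega_+$ and $\Omega$ coincide near $x_0$. After flattening the boundary, the $W^{2,r}$ estimates give local $C^1$ convergence up to $\partial H$. The limit $v$ satisfies $v(\ell e_N)=1$ and the Neumann condition, so its even extension is a positive solution of
\[
-\Delta v=\kappa|y_N|^\gamma v^p\quad\mbox{in }\R^N.
\]
Theorem \ref{GS} rules out $\gamma=0$. Since $v$ is superharmonic and not constant, we have $N>2$ and $v\geq c_1|y|^{2-N}$ for $|y|\geq1$, with $c_1>0$. Testing with the first eigenfunction of $B(2Re_N,R)$, as in Proposition \ref{par}, we find
\[
R^{\gamma-(N-2)(p-1)}\leq CR^{-2}\qquad\mbox{for all }R\geq1.
\]
This contradicts $p<\frac{N+\gamma}{N-2}$.
\end{proof}

Together with \eqref{S}, Propositions \ref{par} and \ref{norm} give the following.

\begin{cor}\label{bdd}
The set $S$ and the set $\fP$ of all positive solutions of $(P_\cB)$ are bounded in $\R\times V$.
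\end{cor}

\section{Proofs of Theorems \ref{thD} and \ref{thN}}

A continuum is a compact connected metric space. We recall three facts from general topology. For the first two see \cite[Chapter V]{Na}. The third is a standard property of irreducible continua; see \cite[\S48]{Ku}, or \cite[Theorem C.5]{HMW} for this formulation.
\begin{enumerate}
\item[(T1)] If two points of a compact metric space lie in different components, some open and closed set contains the first and not the second.
\item[(T2)] In a continuum with more than one point, every neighbourhood of a point $x$ contains a subcontinuum which strictly contains $\{x\}$.
\item[(T3)] Two distinct points $x,y$ of a continuum lie in a subcontinuum $Y$ such that $Y\setminus\{x,y\}$ is connected.
\end{enumerate}

\subsection{Proof of assertion (i) in Theorems \ref{thD} and \ref{thN}}

By Corollary \ref{bdd}, $S$ is compact. Let $\delta$ be given by Lemma \ref{index}. Assertion (2) follows from that lemma and \eqref{S}.

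Points of $S\setminus\{o\}$ near $o$ have $\lambda\neq0$, so we can split $o$ into two points $o^\pm$, approached from $\pm\lambda>0$ respectively. Precisely, the function $\operatorname{sign}(\lambda)(\delta-\|u\|)^+$ is continuous on $S\setminus\{o\}$. Its graph, together with the points $o^\pm:=(o,\pm\delta)$, is a compact metric space $\hat S$. The projection $\pi:\hat S\to S$ maps $\hat S\setminus\{o^+,o^-\}$ homeomorphically onto $S\setminus\{o\}$.

We claim that $o^+$ and $o^-$ lie in the same component of $\hat S$. Otherwise (T1) provides a set $Z$, open and closed in $S\setminus\{o\}$, which coincides near $o$ with $S\cap\{\lambda>0\}$. Choose $\rho\in(0,\delta)$ and then $\eta>0$ so small that, with $Q:=(-\eta,\eta)\times\{\|u\|<\rho\}$,
\[
Z\cap Q=S\cap Q\cap\{\lambda>0\},\qquad S\cap\{|\lambda|\leq\eta,\ \|u\|=\rho\}=\emptyset.
\]
If $Y\subset S$ and the section $Y_\lambda$ is open and closed in $S_\lambda$, let $i(\lambda,Y)$ be the degree of $I-T(\lambda,\cdot)$ on a small neighbourhood of $Y_\lambda$. This number is additive in $Y$. By homotopy invariance, it is constant on an interval $J$ if $Y\cap\{\lambda\in J\}$ is open and closed in $S\cap\{\lambda\in J\}$.

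Taking $J=(0,\infty)$ and $J=(-\infty,0)$, and recalling that $S$ is bounded, we get $i(\lambda,Z)=0$ for $\lambda\neq0$. Taking $J=(-\eta,\eta)$, we see that $i(\lambda,Z\setminus Q)$ is constant on $J$, and that $i(\lambda,S\cap Q)=1$ by Lemma \ref{index}. For $0<\lambda<\eta$ it follows that
\[
0=i(\lambda,Z)=i(\lambda,Z\setminus Q)+1=i(-\lambda,Z\setminus Q)+1=i(-\lambda,Z)+1=1.
\]
This contradiction proves the claim.

By (T3), there is a continuum $\hat{\cC}\subset\hat S$ containing $o^\pm$ such that $\hat{\cC}\setminus\{o^+,o^-\}$ is connected. Put $\cC_0:=\pi(\hat{\cC})$. It is compact and connected, and $\cC_0\setminus\{o\}$ is connected. By \eqref{S}, it consists of nonnegative solutions and satisfies \eqref{single}. Applying (T2) in small neighbourhoods of $o^\pm$ and projecting, we obtain the sets $\cC_0^\pm$ of assertion (3).

Thus $\lambda$ takes both signs on the connected set $\cC_0\setminus\{o\}$, which must therefore contain a point $(0,u_0)$. By \eqref{g}, $u_0$ solves a linear equation $-\Delta u_0=k(x)u_0$ with $k$ bounded. The strong maximum principle and Hopf's lemma give $u_0\gg0$, which is assertion (1). \qed

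\subsection{Proof of assertion (ii) in Theorems \ref{thD} and \ref{thN}}\label{ss:pos}

Throughout this subsection $f(s)=s^q$, $b\geq0$ and $g\geq0$.

\begin{prop}\label{pos}
Let $q\in\cA^a$.
\begin{enumerate}
\item[(i)] If $(\lambda,u)\in\fS$, $\lambda>0$ and $u\not\equiv0$ in $\{a>0\}$, then $u\gg0$.
\item[(ii)] The set $\fP\cap\{\lambda\geq0\}$ is open and closed in $\fS\cap\{\lambda\geq0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take a ball in $\Omega$ on whose closure $a>0$ and $u>0$. By \eqref{green}, a small positive multiple $w$ of its first eigenfunction is a subsolution for $\lambda a(x)s^q$, and $w\leq u$. Since $b\,g(u)\geq0$, $u$ is a supersolution. Schauder's theorem gives a solution of
\[
z=\cK(\tilde z+\lambda a\tilde z^q),\qquad\tilde z:=\min\{\max\{z,w\},u\},
\]
and $w\leq z\leq u$ by Lemma \ref{comp}. So $\lambda^{-1/(1-q)}z$ is a nontrivial nonnegative solution of \eqref{sub}. Hence $u\geq z\gg0$.

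(ii) Openness follows from the definition of $u\gg0$. Let $(\lambda_n,u_n)\in\fP$ converge to $(\lambda,u)\in\fS$. If $\lambda=0$, then $u\gg0$ by the strong maximum principle and Hopf's lemma, as above. If $\lambda>0$, Proposition \ref{par} gives $\sup_Bu\geq\varepsilon(\lambda)>0$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(ii)]
Apply Proposition \ref{pos} to $(\lambda,a)$ and to $(-\lambda,-a)$. It shows that $\fP$ is open and closed in $\fS$. The component of $\fS$ containing $\cC_0\setminus\{o\}$ meets $\fP$ at $(0,u_0)$, so it is contained in $\fP$. It is bounded by Corollary \ref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}(ii)]
Integrating the equation shows that $\fS$ has no point with $\lambda=0$. Let $\fS_+$ and $\fP_+$ be the parts of $\fS$ and $\fP$ in $\{\lambda>0\}$. By Proposition \ref{pos}(ii), $\fP_+$ is open and closed in $\fS$.

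If $(\lambda,u)\in\fS_+\setminus\fP_+$, then $u$ vanishes in $\{a>0\}$ by Proposition \ref{pos}(i). Testing the equation with $u$, and using Poincar\'e's inequality for functions which vanish in $B$, we get
\[
\int_\Omega u^2\leq C\int_\Omega|\nabla u|^2\leq C\int_\Omega u^{p+1}\leq C\|u\|^{p-1}\int_\Omega u^2.
\]
So $\fS_+\setminus\fP_+$ stays away from $o$, and $\fP_+\cup\{o\}$ is open and closed in $\fS_+\cup\{o\}$. The connected set $\cC_*\subset\fS_+\cup\{o\}$ contains $o$, whence $\cC_*\setminus\{o\}\subset\fP_+$. Every component of $\fS$ which meets $\cC_*\setminus\{o\}$ then lies in $\fP_+$, which is bounded by Corollary \ref{bdd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALG} H. Amann and J. L\'opez-G\'omez, A priori bounds and multiple solutions for superlinear indefinite elliptic problems, J. Differential Equations 146 (1998), 336--374.

\bibitem{ABC} A. Ambrosetti, H. Brezis and G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, J. Funct. Anal. 122 (1994), 519--543.

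\bibitem{ACP} D. Arcoya, J. Carmona and B. Pellacci, Bifurcation for some quasilinear operators, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 733--765.

\bibitem{BM} T. Bartsch and R. Mandel, Infinitely many global continua bifurcating from a single solution of an elliptic problem with concave-convex nonlinearity, arXiv:1502.05927.

\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, Superlinear indefinite elliptic problems and nonlinear Liouville theorems, Topol. Methods Nonlinear Anal. 4 (1994), 59--78.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{Br} K. J. Brown, Local and global bifurcation results for a semilinear boundary value problem, J. Differential Equations 239 (2007), 296--310.

\bibitem{Da} E. N. Dancer, Some notes on the method of moving planes, Bull. Austral. Math. Soc. 46 (1992), 425--434.

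\bibitem{DL} Y. Du and S. Li, Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations, Adv. Differential Equations 10 (2005), 841--860.

\bibitem{GS1} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GS2} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, Translating annuli for mean curvature flow, arXiv:2308.02210.

\bibitem{KRQU0} U. Kaufmann, H. Ramos Quoirin and K. Umezu, Positivity results for indefinite sublinear elliptic problems via a continuity argument, J. Differential Equations 263 (2017), 4481--4502.

\bibitem{KRQU} U. Kaufmann, H. Ramos Quoirin and K. Umezu, Loop type subcontinua of positive solutions for indefinite concave-convex problems, arXiv:1710.07802.

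\bibitem{Ku} K. Kuratowski, Topology, Vol. II, Academic Press, New York, 1968.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{LGMM} J. L\'opez-G\'omez and M. Molina-Meyer, Bounded components of positive solutions of abstract fixed point equations: mushrooms, loops and isolas, J. Differential Equations 209 (2005), 416--441.

\bibitem{LGS} J. L\'opez-G\'omez and J. C. Sampedro, Blow-up estimates and a priori bounds for the positive solutions of a class of superlinear indefinite elliptic problems, arXiv:2402.01519.

\bibitem{Na} S. B. Nadler, Jr., Continuum Theory: An Introduction, Marcel Dekker, New York, 1992.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{RQU1} H. Ramos Quoirin and K. Umezu, An indefinite concave-convex equation under a Neumann boundary condition I, arXiv:1603.04940.

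\bibitem{RQU2} H. Ramos Quoirin and K. Umezu, A loop type component in the non-negative solutions set of an indefinite elliptic problem, arXiv:1610.00964.

\bibitem{RMV} K. Rathore, M. Mallick and R. B. Verma, Weighted Liouville theorems and a priori bounds for indefinite superlinear equations with Pucci's maximal operator, arXiv:2610.13486.

\end{thebibliography}

\end{document}
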